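\documentclass[reprint,onecolumn]{revtex4}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tb}[1]{\textbf{#1}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the code distance of fractal codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Yoshida's fractal codes come arbitrarily close to the limit on how much classical information a lattice of spins can protect by local interactions. This rests on his theorem that no nonzero codeword is lighter than the Sierpinski triangle. We give a short, self-contained proof of the theorem, with exact parameters, for all primes $p$ and all dimensions $D$ at once. A whole codeword is written as a single polynomial $f\ell^{L-1}$, where $\ell=1+z_1+\cdots+z_D$ does not divide $f$. A linear independence argument then shows that this polynomial has at least as many terms as $\ell^{L-1}$. The distance bound needs no induction on the dimension or on the length scale, and no determinants.
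\end{abstract}

\maketitle

\section{Introduction and summary of results}

How much information can a lattice of spins hold if only local interactions protect it? For a classical code defined by local constraints on $n$ spins in $D$ dimensions, the number $k$ of logical spins and the code distance $d$ obey~\cite{BPT,Yoshida}
\begin{align}
kd^{1/D}\leq O(n).\label{eq:bound}
\end{align}
Yoshida~\cite{Yoshida} showed that this limit can be approached by \emph{fractal codes}. Their codewords are histories, over $L=p^m$ time steps, of a linear cellular automaton with $p$-valued spins. A single nonzero spin evolves into a Sierpinski triangle, and the difficulty is to show that no other initial condition produces a lighter nonzero history.

The binary two-dimensional case on an infinite strip had been settled by Bravyi, Poulin and Terhal through a decimation argument~\cite[Lemma~3]{BPT}. Yoshida's proof for general $p$ goes layer by layer and dimension by dimension. For $D=2$ it uses the inverse of the Pascal matrix, Vandermonde determinants and self-similarity. For $D=3$ it adds an ordered basis of principal matrices and a transposition argument. For $D>3$ a recursion is sketched.\\

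\tb{Main result:}
We replace these steps by one inequality. Let $W(F)$ be the number of nonzero terms of a polynomial $F$, and let $\ell=1+z_1+\cdots+z_D$. Then, over any field,
\begin{align}
W(f\ell^N)\geq W(\ell^N)\qquad\text{whenever $\ell$ does not divide $f$.}\label{eq:main}
\end{align}
To prove it, we exhibit $W(\ell^N)$ linearly independent polynomials that use only the monomials of $f\ell^N$.\\

\tb{Fractal geometry as a polynomial:}
It is standard to describe linear automata by polynomials~\cite{MOW}, and Yoshida later wrote fractal ground states as an initial condition times a geometric series~\cite{Yoshida13}. In characteristic $p$, and with time read backwards, that series is $\ell^{L-1}$ up to signs. One application of Eq.~(\ref{eq:main}) therefore bounds the weight of an entire history.

Special cases of Eq.~(\ref{eq:main}) are known. In one variable it is Haj\'os's lemma in characteristic zero, and the weight-retaining property of Massey, Costello and Justesen~\cite{MCJ} in characteristic $p$. Mattarei~\cite{Mattarei} gives a short proof of the latter by induction on base-$p$ digits. Yoshida's inequality on principal vectors is this one-variable case, and his inequalities on principal matrices and tensors are multivariate relatives of it. In several variables and characteristic zero, Eq.~(\ref{eq:main}) is due to D'Angelo and Lebl~\cite[Proposition~2.1]{DL}, by induction on the number of variables. Al Helal and Lebl~\cite{AL} extended that work through Taylor coefficients at a zero of the divisor. The characteristic-zero results allow $\ell$ to divide $f$, which is not possible in characteristic $p$.

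Bounding the size of a polynomial by the dimension of a space of its derivatives is the method of Nisan and Wigderson~\cite{NW}, and derivatives that preserve monomials were applied to sparse polynomials by Forbes~\cite{Forbes}. What we add is a direct proof of Eq.~(\ref{eq:main}) that is insensitive to the characteristic and to the number of variables, and the reduction of the code distance to it. None of the cited results is assumed.\\

\tb{Main theorem:}
The following statement combines Theorems~1--4 of Ref.~\cite{Yoshida}.

\begin{theorem}[Parameters of fractal codes]\label{thm:main}
Let $D\geq2$, let $p$ be prime, and let $L=p^m$ with $m\geq1$. The fractal code $\mathcal{C}^{(D)}_p$ on the $L\times2L\times\cdots\times2L$ lattice has
\begin{align}
k=\binom{L+D-2}{D-1},\qquad d=\binom{p+D-1}{D}^{m}=L^{\mathcal{D}^{(D)}_p},\qquad\text{where}\quad \mathcal{D}^{(D)}_p=\log_p\binom{p+D-1}{D}.
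\end{align}
\end{theorem}

Here $k=\Theta(L^{D-1})$ and $n=2^{D-1}L^D$. Since $D-\log_p(D!)\leq\mathcal{D}^{(D)}_p\leq D$, the codes saturate Eq.~(\ref{eq:bound}) asymptotically as $p\to\infty$.\\

\tb{Comments:}
Section~\ref{sec:codes} defines the codes and derives the theorem from Eq.~(\ref{eq:main}). It also explains a necessary correction to the lattice size printed in Ref.~\cite{Yoshida} for $D>3$. Section~\ref{sec:open} contains some discussion, and appendix~\ref{sec:proof} proves Eq.~(\ref{eq:main}). For a vector $\alpha$ of nonnegative integers we write $z^\alpha=\prod_i z_i^{\alpha_i}$ and $|\alpha|=\sum_i\alpha_i$.

\section{Fractal codes in arbitrary dimension}\label{sec:codes}

\subsection{Basic properties of the Sierpinski triangle}

The $D$-dimensional Sierpinski triangle is the pattern of nonzero coefficients of $\ell^{L-1}$ over $\F_p$. We recall the standard count of its sites.

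\begin{lemma}[Fractal dimension]\label{lem:count}
For $D\geq 1$ and $L=p^m$, one has $W(\ell^{L-1})=\binom{p+D-1}{D}^m$ over $\F_p$.
\end{lemma}

\begin{proof}
The multinomial coefficients in $\ell^{p-1}$ divide $(p-1)!$, so they are nonzero modulo $p$. Hence $\ell^{p-1}$ contains exactly the $\binom{p+D-1}{D}$ monomials $z^\beta$ with $|\beta|\leq p-1$. Since $L-1=\sum_{i<m}(p-1)p^i$ and taking $p$-th powers is additive,
\begin{align*}
\ell^{L-1}=\prod_{i=0}^{m-1}\big(1+z_1^{p^i}+\cdots+z_D^{p^i}\big)^{p-1}.
\end{align*}
The term chosen from the $i$-th factor supplies the $i$-th base-$p$ digit of every exponent. Different choices therefore give different monomials.
\end{proof}

\subsection{Definition of fractal codes}

Place a spin $x(t)_{\mathbf r}\in\F_p$ at each time $t\in\{0,\dots,L-1\}$ and position $\mathbf r\in\{0,\dots,2L-1\}^{D-1}$. The code $\mathcal{C}^{(D)}_p$ consists of the configurations with
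\begin{align}
x(t+1)_{\mathbf r}&=x(t)_{\mathbf r}+\sum_{j=1}^{D-1}x(t)_{\mathbf r-\mathbf e_j}&&\text{for }0\leq t\leq L-2,\label{eq:rule}\\
x(0)_{\mathbf r}&=0&&\text{for }|\mathbf r|\geq L,\label{eq:initial}
\end{align}
where $\mathbf e_j$ is the $j$-th unit vector. The spatial boundary conditions may be periodic or open; in the open case, spins outside the lattice count as zero. The code is linear, so $k$ is its dimension and $d$ is the least weight (number of nonzero spins) of a nonzero codeword.

A codeword is determined by its initial condition, which we record as
\begin{align*}
f=\sum_{\mathbf r}x(0)_{\mathbf r}\,z^{\mathbf r}\in\F_p[z_1,\dots,z_{D-1}].
\end{align*}
By Eq.~(\ref{eq:initial}), the allowed $f$ are exactly the polynomials of total degree at most $L-1$.

\begin{lemma}[Codewords as polynomials]\label{lem:word}
The codeword with initial condition $f$ has weight $W(f\ell^{L-1})$.
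\end{lemma}

\begin{proof}
Put $g=1+z_1+\cdots+z_{D-1}$. Away from the boundary, Eq.~(\ref{eq:rule}) is multiplication by $g$. For $t\leq L-1$ the polynomial $fg^t$ has degree at most $2L-2$, so no coordinate ever reaches $2L-1$, and layer $t$ is $fg^t$ under either boundary condition. Since $\ell=g-(-z_D)$ and $L$ is a power of $p$, we have $\ell^L=g^L-(-z_D)^L$. Dividing by $\ell$ and multiplying by $f$ gives
\begin{align*}
f\ell^{L-1}=\sum_{t=0}^{L-1}fg^t\,(-z_D)^{L-1-t}.
\end{align*}
Different layers carry different powers of $z_D$, so their weights add.
\end{proof}

\subsection{Weight inequality and code distance}

\begin{lemma}[Weight inequality]\label{lem:ineq}
Let $K$ be a field, let $N\geq0$, and let $f\in K[z_1,\dots,z_D]$ be a polynomial not divisible by $\ell=1+z_1+\cdots+z_D$. Then $W(f\ell^N)\geq W(\ell^N)$.
\end{lemma}

The case $N=1$ shows the idea. Let $F=f\ell$. The $D+1$ polynomials $F,z_1\partial_1F,\dots,z_D\partial_DF$ use only monomials of $F$, and modulo $\ell$ they equal $0,fz_1,\dots,fz_D$. A relation $c_0F+\sum_ic_iz_i\partial_iF=0$ would make $\ell$ divide $\sum_{i\geq1}c_iz_i$. This forces $c_1=\cdots=c_D=0$, and then $c_0=0$. So the $D+1$ polynomials are independent, and $W(F)\geq D+1$. Appendix~\ref{sec:proof} gives the proof for all $N$.\\

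\tb{Code distance:}
We now prove theorem~\ref{thm:main}. There are $\binom{L+D-2}{D-1}$ monomials of degree at most $L-1$ in $D-1$ variables, which gives $k$. A nonzero initial condition $f$ does not involve $z_D$, so $\ell$ does not divide it. By lemmas~\ref{lem:word}, \ref{lem:ineq} and~\ref{lem:count}, its codeword has weight
\begin{align*}
W(f\ell^{L-1})\geq W(\ell^{L-1})=\binom{p+D-1}{D}^m.
\end{align*}
Equality holds for $f=1$, and the theorem follows.\qed\\

\tb{Comments:}
Ref.~\cite{Yoshida} uses spatial sides $2L$ for $D=2,3$, but prints a periodic lattice of side $L$ for $D>3$. We read this as a misprint for $2L$, because the literal statement is false whenever $p$ divides $D$. Indeed, $z_j^L=1$ on the smaller lattice, so $g^L=D=0$. The allowed initial condition $f=g^{L-1}$ then vanishes after one step. By lemma~\ref{lem:count} in $D-1$ variables, its codeword has weight only $\binom{p+D-2}{D-1}^m$. For $D=4$ and $p=L=2$ this is $4$ instead of $5$. We make no claim about the smaller lattice when $p$ does not divide $D$.

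\section{Discussion and open questions}\label{sec:open}

In the distance bound, Eq.~(\ref{eq:initial}) served only to keep the history away from the boundary. The same proof applies if the initial condition is allowed to fill the whole box $\{0,\dots,L-1\}^{D-1}$, since each coordinate still stays below $2L-1$. This raises $k$ to $L^{D-1}$, a gain of about $(D-1)!$, with the same lattice and the same distance.

The hypothesis of lemma~\ref{lem:ineq} cannot be dropped in characteristic $p$: the polynomial $\ell^L$ is a multiple of $\ell^{L-1}$ with only $D+1$ terms. Nor can $\ell$ be replaced by an arbitrary irreducible polynomial, as $(1+z)(1+z+z^2)=1+z^3$ over $\F_2$ shows. Yoshida asks whether the code distance follows the fractal dimension for other linear update rules, such as $g=1+z+z^2$. The identity in the proof of lemma~\ref{lem:word} holds for every $g$, but our argument does not settle that question.

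\appendix

\section{Proof of lemma~\ref{lem:ineq}}\label{sec:proof}

Put $F=f\ell^N$, and write $\ell^N=\sum_{\alpha\in S}b_\alpha z^\alpha$ with every $b_\alpha\neq0$, so that $|S|=W(\ell^N)$. With new variables $u_1,\dots,u_D$, define polynomials $F_\alpha\in K[z_1,\dots,z_D]$ by
\begin{align}
F\big(z_1(1+u_1),\dots,z_D(1+u_D)\big)=\sum_\alpha F_\alpha\,u^\alpha.\label{eq:taylor}
\end{align}
This substitution multiplies each monomial of $F$ by a polynomial in $u$ alone. Hence every $F_\alpha$ lies in the span of the monomials of $F$, a space of dimension $W(F)$. It suffices to show that the $F_\alpha$ with $\alpha\in S$ are linearly independent over $K$.\\

\tb{A congruence:}
Replace each $u_i$ by $\ell u_i$ in Eq.~(\ref{eq:taylor}). On the left, $z_i$ is now replaced by $z_i+\ell z_iu_i$. This leaves $f$ unchanged modulo $\ell$, and turns $\ell$ into $\ell\cdot(1+z_1u_1+\cdots+z_Du_D)$. Therefore
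\begin{align*}
\sum_\alpha\ell^{|\alpha|}F_\alpha\,u^\alpha\equiv f\ell^N(1+z_1u_1+\cdots+z_Du_D)^N\pmod{\ell^{N+1}}.
\end{align*}
Comparing coefficients of $u^\alpha$ gives
\begin{align}
\ell^{|\alpha|}F_\alpha\equiv f\ell^N\,b_\alpha z^\alpha\pmod{\ell^{N+1}}\qquad\text{for }\alpha\in S.\label{eq:cong}
\end{align}

\tb{Independence:}
Suppose that $\sum_{\alpha\in S}c_\alpha F_\alpha=0$ with $c_\alpha\in K$ not all zero, and let $j$ be the largest $|\alpha|$ with $c_\alpha\neq0$. Multiply the relation by $\ell^j$ and apply Eq.~(\ref{eq:cong}). The terms with $|\alpha|<j$ acquire an extra factor of $\ell$ and drop out, leaving
\begin{align*}
f\ell^NP\equiv0\pmod{\ell^{N+1}},\qquad\text{where}\quad P=\sum_{\alpha\in S,\ |\alpha|=j}c_\alpha b_\alpha z^\alpha.
\end{align*}
Since $\ell$ is irreducible and does not divide $f$, it divides $P$, which is nonzero and homogeneous. But a nonzero product $\ell Q$ is never homogeneous: its lowest-degree part is that of $Q$, while its degree is $\deg Q+1$. This contradiction proves the lemma.\qed

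\end{document}
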